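\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trace}{trace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\frob}{\mathrm{Frob}}
\newcommand{\Sel}{\mathrm{Sel}}

\title[Level lowering with one auxiliary prime]{Level lowering modulo prime powers with one auxiliary prime}
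\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Dahmen and Yazdani on level lowering modulo prime powers. In place of an $R=\TT$ theorem it uses a single auxiliary newform, whose Galois representation is reduced modulo the square of a uniformizer.
\end{abstract}

\maketitle

\section{Introduction}

In the modular approach to Diophantine equations, one attaches an elliptic curve $E$ to a hypothetical solution, and Ribet's theorem \cite{Ribet90} makes $E$ congruent modulo a prime $l$ to a newform $f$ of small level. Sometimes this congruence is too weak to exclude the solution. Following work of Dieulefait and Taix\'es \cite{DTx}, Dahmen and Yazdani \cite{DY} showed that if $f$ is unique, then the congruence holds modulo every power of $l$ allowed by the discriminant of $E$. They applied this to equations $ax^9+by^9+cz^9=0$. Their proof is a short deduction from the isomorphism $R=\TT$ of \cite{Wiles}, \cite{TW}, \cite{Diamond96}, which carries all of the difficulty. Our purpose is to prove their level lowering theorem without it.

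The argument runs as follows. If the congruence stops too early, then a certain Selmer group is nonzero. So is its dual, and we choose one prime $q$ that detects a dual class. A count of dimensions shows that the uniqueness of $f$ passes to a newform $g$ with $q$ added to the level and with a character of $l$-power order. Being unique, $g$ is defined over an unramified extension of $\Z_l[\zeta]$, where $\zeta$ generates the values of the character. Modulo $(\zeta-1)^2$ this is a ring of dual numbers, so $g$ gives a cohomology class. That class contradicts the global reciprocity law.

We need no deformation rings, no Galois representations over Hecke algebras, no congruence modules and no patching. The modularity of $E$ is not used either.

Section \ref{sec statement} contains the statement and a comparison with earlier work. We set up the Selmer group in Section \ref{sec selmer} and carry out the argument in Section \ref{sec prime}. At that point the proof is complete for semistable curves, which include the Frey curves to which the theorem is applied in \cite{DY}. Section \ref{sec additive} takes care of primes of additive reduction.

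\section{Level lowering modulo prime powers}\label{sec statement}

Fix an odd prime $l$ and an isomorphism $\C\simeq\overline{\Q}_l$. Newforms are normalized and of weight $2$, and Galois conjugate newforms are counted separately. We write $G_p\supset I_p$ for decomposition and inertia groups in $G_\Q$, $\kappa$ for the $l$-adic cyclotomic character, and $\omega$ for its reduction.

Let $E/\Q$ be an elliptic curve with conductor $N$ and minimal discriminant $\Delta$. Let $\rho^E$ be the representation on its $l$-adic Tate module, and $\rb$ the one on $E[l]$. A newform $g$ is \emph{congruent to $E$} if $a_t(g)\equiv a_t(E)$ modulo the maximal ideal of $\overline{\Z}_l$ for almost all primes $t$. Let $m_E(d)$ be the number of newforms of level $d$ and trivial character that are congruent to $E$.

\begin{definition}
Put $l^*=(-1)^{(l-1)/2}l$. We call $\rb$ \emph{strongly irreducible} if it is absolutely irreducible on $G_{\Q(\sqrt{l^*})}$.
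\end{definition}

\begin{theorem}[{\cite[Theorem 2]{DY}}]\label{thm main}
Let $N=N_0M$ with $M$ square free and prime to $N_0$, and let $r\geq1$. Suppose that
\begin{itemize}
\item $l^r\mid v_p(\Delta)$ for each prime $p\mid M$,
\item $l\nmid v_p(\Delta)$ for each prime $p\parallel N_0$,
\item $l^2\nmid N$,
\item $\rb$ is strongly irreducible,
\item $m_E(N_0)=1$.
\end{itemize}
Let $f$ be the newform counted by $m_E(N_0)$; by uniqueness its coefficients lie in $\Z_l$. Then $\rho^E$ and the $l$-adic representation $\rho^f$ of $f$ are isomorphic modulo $l^r$. Consequently
\begin{enumerate}[label=(\roman*)]
\item $a_p(f)\equiv a_p(E)\pmod{l^r}$ for primes $p\nmid lN$,
\item $a_p(f)\equiv a_p(E)(1+p)=\pm(1+p)\pmod{l^r}$ for primes $p\mid M$, $p\neq l$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DY} the last hypothesis is phrased with pairs $(f,\lambda)$, consisting of a conjugacy class of newforms and a prime above $l$ of its coefficient field $K_f$. Such a pair accounts for $[K_{f,\lambda}:\Q_l]$ newforms in our sense. As spelled out in \cite[Proposition 6]{DY} and its proof, the requirement is that only one pair is congruent to $E$, and that its prime $\lambda$ is unramified with residue field $\F_l$. This says exactly that $m_E(N_0)=1$, and then $\calO_{K_f}/\lambda^r=\Z/l^r\Z$. The second hypothesis is imposed there at all $p\mid N_0$; we do not need it when $p^2\mid N_0$. The examples of levels $71$ and $935$ in \cite{DY}, where uniqueness fails, lie outside the theorem and are not considered here.
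\end{remark}

\begin{remark}
The closest earlier argument is that of Wiles \cite[Chapter 3]{Wiles}, taken up by Kisin \cite{Kisin} and by Khare and Patrikis \cite{KP}. It already bounds adjoint Selmer groups without patching, by producing classes ramified at sets of auxiliary primes. There the classes come from cotangent spaces of Hecke algebras, which are estimated through congruence modules. Our contribution is the observation that, when $f$ is unique, one newform supplies the one class that is needed. The use of reciprocity at a single prime follows Kolyvagin and Flach \cite{Flach}. Lemma \ref{lem prime} is Wiles's choice of auxiliary primes, Lemma \ref{lem count} is a counting form of Carayol's lemma \cite{Carayol}, and the change of type in Lemma \ref{lem levels} is in the spirit of \cite{Carayol}, \cite{DT}.

There is also a geometric approach, due to Dummigan \cite{Dummigan}, which removes primes $p\not\equiv1\pmod l$ from the level. Camporino and Pacetti \cite{CP} dispense with this congruence condition for $l\geq5$ and large image, using a modularity lifting theorem.
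\end{remark}

We will use the following standard properties of Galois representations; see \cite[Section 2.2 and Theorem 3.1]{DDT}.

\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
\item\label{F forms}
Let $g$ be a newform of level $d$ and character $\psi$, with coefficients in the integers $\calO$ of a finite extension of $\Q_l$. There is a representation $\rho^g:G_\Q\to\GL_2(\calO)$ with determinant $\psi\kappa$ and with $\trace\rho^g(\frob_p)=a_p(g)$ for $p\nmid dl$. Away from $l$ its conductor is $d$. If $l\nmid d$, its finite quotients are finite flat at $l$.

Let $p\parallel d$. If $\psi$ is unramified at $p$, then $\rho^g|_{G_p}$ has semisimplification $\delta\kappa\oplus\delta$ with $\delta$ unramified. If $\psi$ is ramified at $p\neq l$, then $\rho^g|_{I_p}$ has semisimplification $\psi\oplus1$.

\item\label{F curve}
The same holds for $\rho^E$, with $d=N$ and $\psi=1$. For $p\parallel N$ we have $\delta(\frob_p)=a_p(E)=\pm1$, and $\rho^E|_{G_p}\otimes\delta$ is the Kummer extension of $\Z_l$ by $\Z_l(1)$ given by the Tate parameter, whose valuation is $v_p(\Delta)$. In particular $E[l^i]$ is unramified at $p$ (finite flat, if $p=l$) exactly when $l^i\mid v_p(\Delta)$.
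\end{enumerate}

\section{First order deformations}\label{sec selmer}

From now on we assume the hypotheses of Theorem \ref{thm main}. Let $k=\F_{l^2}$, which contains the eigenvalues of every $\rb(\sigma)$, and let $\calO_0$ be its ring of Witt vectors. Let $W$ be the space of trace zero matrices in $M_2(k)$, with $G_\Q$ acting by conjugation through $\rb$. The lifts of $\rb$ to $k[\epsilon]/(\epsilon^2)$ with determinant $\omega$ are the maps
\[ \rho_c=(1+\epsilon c)\rb \]
with $c$ a cocycle with values in $W$. Adding a coboundary to $c$ conjugates $\rho_c$. We say that $c$ has \emph{constant trace} on a subgroup if $\trace\rho_c(\sigma)\in k$, that is $\trace(c(\sigma)\rb(\sigma))=0$, for all $\sigma$ in that subgroup.

For nonscalar $s\in\GL_2(k)$ we have
\begin{equation}\label{eqn plane}
\{sws^{-1}-w : w\in W\}=\{x\in W:\trace(xs)=0\}.
\end{equation}
Indeed, the left side is contained in the right side, and both are planes. So if $c$ has constant trace on a group containing $\sigma$, and $\rb(\sigma)$ is not scalar, then we can add a coboundary to get $c(\sigma)=0$.

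For each place $v$ we define a subspace $L_v\subset H^1(G_v,W)$. It consists of
\begin{itemize}
\item the classes that are trivial on $I_v$, if $v\neq l,\infty$,
\item the classes with $\rho_c$ finite flat, if $v=l\nmid N_0$,
\item the classes with constant trace on $G_l$, if $v=l\mid N_0$,
\end{itemize}
and $L_\infty=0$. Note that $\dim L_v=\dim W^{G_v}$ for $v\neq l,\infty$. The trace form identifies the Cartier dual of $W$ with $W(1)$. Let $L_v^\perp$ be the annihilator of $L_v$ under the perfect pairing $\langle\ ,\ \rangle_v$ of local duality. Let $\Sel\subset H^1(G_\Q,W)$ and $\Sel^*\subset H^1(G_\Q,W(1))$ consist of the classes that lie in every $L_v$ and in every $L_v^\perp$, respectively. We quote two more facts.

\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*), start=3]
\item\label{F flat}
Sums and subquotients of finite flat $G_l$-modules are finite flat. If $\rb$ is finite flat at $l$, then the classes with $\rho_c$ finite flat form a space of dimension $1+\dim W^{G_l}$. See \cite{Ramakrishna} and \cite[Section 2.4, Proposition 2.27]{DDT}.

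\item\label{F duality}
Global classes $c$ in $W$ and $y$ in $W(1)$ satisfy $\sum_v\langle c,y\rangle_v=0$. For primes $v\nmid lN$, the space $L_v^\perp$ consists of the unramified classes. Moreover
\[ \dim\Sel-\dim\Sel^*=\dim W^{G_\Q}-\dim W(1)^{G_\Q}+\sum_v\bigl(\dim L_v-\dim W^{G_v}\bigr). \]
See \cite[Section 2.3]{DDT}.
\end{enumerate}

\begin{lemma}\label{lem trace}
Let $p\neq l$ and suppose that $\rb(I_p)$ is not scalar. A class with constant trace on $I_p$ lies in $L_p$.
\end{lemma}

\begin{proof}
The tame character $\theta:I_p\to\Z_l$ is surjective, with kernel of order prime to $l$. A group is not the union of two proper subgroups, so there is a $\sigma\in I_p$ with $\rb(\sigma)$ nonscalar and $\theta(\sigma)$ a unit. By (\ref{eqn plane}) we may assume $c(\sigma)=0$. Then $c$ vanishes on the closed subgroup generated by $\sigma$. This subgroup has index prime to $l$, so restriction to it is injective on $H^1(I_p,W)$.
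\end{proof}

\begin{lemma}\label{lem dual}
We have $\dim\Sel\leq\dim\Sel^*$.
\end{lemma}

\begin{proof}
Since $W^{G_\Q}=0$ and $\dim W^{G_\infty}=1$, it suffices by \ref{F duality} to show that $\dim L_l\leq1+\dim W^{G_l}$. For $l\nmid N_0$ this follows from \ref{F curve} and \ref{F flat}.

Let $l\mid N_0$. After a twist, $\rb|_{G_l}=\left(\begin{smallmatrix}\omega&u\\0&1\end{smallmatrix}\right)$, and the class of $u$ is nonzero because $l\nmid v_l(\Delta)$. Choose $\sigma_0\in G_l$ with $\omega(\sigma_0)\neq1$, and the basis so that $u(\sigma_0)=0$. Represent a class of $L_l$ by a cocycle with $c(\sigma_0)=0$, and write $\rho_c=(a_{ij})$. The traces at $\sigma$ and $\sigma_0\sigma$ give $a_{11}=\omega$ and $a_{22}=1$. Expanding $a_{11}(\sigma\tau)$ then gives $a_{12}(\sigma)a_{21}(\tau)=0$. Some $a_{12}(\sigma)$ is a unit, so $a_{21}=0$.

Thus $c=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$ for a cocycle $b$ with values in $k(1)$. By Kummer theory $H^1(G_l,k(1))$ has dimension $2$, and $b=u$ gives the coboundary of $\mathrm{diag}(-\frac12,\frac12)$. Hence $\dim L_l\leq1$.
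\end{proof}

\section{One auxiliary prime}\label{sec prime}

Among the hypotheses on $E$, the first two lemmas of this section use only strong irreducibility.

\subsection{Choosing the prime}

\begin{lemma}\label{lem prime}
Let $n\geq1$.
\begin{enumerate}[label=(\alph*)]
\item The elements of order prime to $l$ in $\rb(G_{\Q(\mu_{l^n})})$ span $M_2(k)$.
\item For each nonzero $y\in H^1(G_\Q,W(1))$ there is a prime $q\nmid N$ with $q\equiv1\pmod{l^n}$, such that $\rb(\frob_q)$ has distinct eigenvalues and $y|_{G_q}$ spans $L_q^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\calG=\rb(G_\Q)$ and $\calH=\calG\cap\SL_2(\F_l)$. As $\calG$ is irreducible with surjective determinant, either $l\nmid\#\calG$ or $\calG=\GL_2(\F_l)$, by \cite[Proposition 15]{Serre}.

(a) The group in question is normal of $l$-power index in $\calH$, so it contains every element of $\calH$ of order prime to $l$. By Burnside's theorem, it suffices to find an absolutely irreducible subgroup of $\calH$ of order prime to $l$. If $\calG=\GL_2(\F_l)$, take a quaternion group of order $8$. Otherwise take $\calH$ itself. If it acted by a sum of two characters, these would be distinct, since $\calG$ is nonabelian and $\calG/\calH$ is cyclic. Then $\calG/\calH=\Gal(\Q(\mu_l)/\Q)$ would permute the two eigenlines, and $G_{\Q(\sqrt{l^*})}$ would fix both.

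(b) First, $H^1(\calG,W(1))=0$. This is clear if $l\nmid\#\calG$. For $\GL_2(\F_l)$ with $l\geq5$, the central element $2$ acts as $4\neq1$. For $\GL_2(\F_3)$, an element of order $3$ acts by a single Jordan block, so $W(1)$ is free over a Sylow $3$-subgroup.

Let $K=\Q(E[l],\mu_{l^n})$. The kernel $Z$ of $\Gal(K/\Q)\to\calG$ is central, and $\Hom(Z,W(1)^{\calG})=0$ by (a). By inflation and restriction, $H^1(\Gal(K/\Q),W(1))=0$. Hence, viewing $y$ as a cocycle, we have $y(\tau)\neq0$ for some $\tau\in G_K$.

By (a) there is a $\sigma\in G_{\Q(\mu_{l^n})}$ such that $s=\rb(\sigma)$ has order prime to $l$ and $\trace(y(\tau)s)\neq0$. Then $s$ is not scalar, so it has distinct eigenvalues. Since $y(\tau\sigma)=y(\tau)+y(\sigma)$, we can replace $\sigma$ by $\tau\sigma$ if necessary to get $\trace(y(\sigma)s)\neq0$. By (\ref{eqn plane}), $y(\sigma)$ spans $W(1)/(\sigma-1)W(1)$. Chebotarev's theorem gives a prime $q\nmid N$ that is unramified in the field cut out by $y$ over $K$, and whose Frobenius there is $\sigma$. This $q$ has the required properties.
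\end{proof}

\subsection{Counting newforms}

Let $p\neq l$ be a prime and let $d$ be prime to $p$. Let $C\subset\GL_2(\F_p)$ be the upper triangular subgroup or a Cartan subgroup, and put
\[ \Gamma=\{\gamma\in\Gamma_0(d):\gamma\bmod p\in C\}. \]
Let $\chi$ be a character of $C$ of $l$-power order. In the triangular case we take $\chi$ to be a Dirichlet character modulo $p$, so that $S_2(\Gamma,\chi)$ is the usual space of level $dp$ and character $\chi$. The Cartan case is needed only in Section \ref{sec additive}.

For primes $t\nmid ldpN$, the integer matrices of determinant $t$ that are upper triangular modulo $d$ and lie in $C$ modulo $p$ define the Hecke operator $T_t$. A subscript $\mm$ denotes the part of a Hecke module where each $T_t$ has eigenvalues congruent to $a_t(E)$. In the triangular case we also fix $\alpha\in k$ and require the eigenvalues of $U_p$ to reduce to $\alpha$. The \emph{$d$-new part} of $S_2(\Gamma,\chi)$ is the contribution of the newforms whose level has prime-to-$p$ part $d$.

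\begin{lemma}\label{lem count}
The dimension of the $d$-new part of $S_2(\Gamma,\chi)_\mm$ does not depend on $\chi$.
\end{lemma}

\begin{proof}
Let $A$ be the ring $\calO_0[\chi]$ with $\Gamma$ acting through $\chi$, and let $\varpi$ be a uniformizer. Since $\chi\equiv1\pmod\varpi$, there is an exact sequence of Hecke modules
\[ H^0(\Gamma,k)\to H^1(\Gamma,A)\xrightarrow{\ \varpi\ }H^1(\Gamma,A)\to H^1(\Gamma,k)\to H^2(\Gamma,A). \]
The first term vanishes at $\mm$, because $T_t$ acts on it as $t+1$ and $\rb$ is irreducible.

The last term also vanishes at $\mm$. Indeed, $\SL_2(\Z)$ acts on a tree with finite stabilizers, so $H^2(\Gamma',A)=0$ for every subgroup $\Gamma'\subset\Gamma$ without elements of order $l$. This settles $l\geq5$. For $l=3$, Lemma \ref{lem prime}(a) shows that the coset $\calG\setminus\calH$ spans $M_2(k)$, so there is a prime $t\equiv2\pmod3$, $t\nmid dpN$, with $3\nmid a_t(E)$. The operator $T_t$ factors through restriction to the stabilizer in $\Gamma$ of a line modulo $t$. That group has no element of order $3$, as $X^2+X+1$ has no root modulo $t$. So $T_t$ is zero on $H^2(\Gamma,A)$, while it is invertible at $\mm$.

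Therefore $H^1(\Gamma,A)_\mm$ is free of rank $\dim H^1(\Gamma,k)_\mm$, which does not depend on $\chi$. Eisenstein series do not contribute, since $\rb$ is irreducible. By the Eichler--Shimura isomorphism, the rank is thus $2\dim S_2(\Gamma,\chi)_\mm$. Finally, $\dim S_2(\Gamma,\chi)_\mm$ is the sum over $e\mid d$ of the corresponding $e$-new dimensions, each multiplied by the number of divisors of $d/e$. The lemma follows by induction on $d$.
\end{proof}

\subsection{The main argument}

For the rest of this section we assume the following condition. It is empty when $E$ is semistable, and it will be removed in Section \ref{sec additive}.
\begin{itemize}
\item[(A)] For each prime $p$ with $p^2\mid N$, the group $\rb(I_p)$ is not scalar, and $\rho^E$ and $\rho^f$ have the same trace on $I_p$.
\end{itemize}
Together with \ref{F curve}, it shows that Lemma \ref{lem trace} applies at every prime $p\neq l$ dividing $N_0$.

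Fix $n\geq1$ with $l^n\nmid p^2-1$ for all primes $p$ with $p^2\mid N$; for semistable $E$ take $n=1$. Let $\zeta$ be a root of unity of order $l^n$, and put $\calO=\calO_0[\zeta]$ and $\varpi=\zeta-1$. As $l$ is odd, $\varpi^2$ divides $l$, and so
\[ \calO/\varpi^2=k[\epsilon]/(\epsilon^2),\qquad\zeta\mapsto1+\epsilon. \]
The subring $\calO_0[\zeta^l]$ maps into $k$.

\begin{proposition}\label{prop selmer}
We have $\Sel=0$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem dual} there is a nonzero $y\in\Sel^*$. Choose $q$ as in Lemma \ref{lem prime}(b), an eigenvalue $\alpha\in k$ of $\rb(\frob_q)$, and a Dirichlet character $\chi$ modulo $q$ of order $l^n$. We use the triangular case of Lemma \ref{lem count}, with $p=q$ and $d=N_0$.

Consider first the trivial character. We have $m_E(N_0q)=0$, since otherwise by \ref{F forms} the eigenvalues of $\rb(\frob_q)$ would have ratio $q\equiv1$. This leaves the span of $f(z)$ and $f(qz)$, on which $U_q$ has characteristic polynomial $X^2-a_q(f)X+q$. Exactly one of its roots reduces to $\alpha$, so the dimension in Lemma \ref{lem count} is $1$.

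It follows that there is exactly one newform $g$ of level $N_0q$ and character $\chi^2$ that is congruent to $E$ and has $a_q(g)\equiv\alpha$. These conditions are preserved by every automorphism of $\overline{\Q}_l$ fixing $\calO$. Hence $g$ has its coefficients in $\calO$.

The twist $h=g\otimes\chi^{-1}$ has trivial character, and its level is $N_0$ away from $q$. In a suitable basis, $\rho^h:G_\Q\to\GL_2(\calO)$ lifts $\rb$, and so
\[ \rho^h\bmod\varpi^2=\rho_c \]
for some cocycle $c$. We claim that $c\in L_v$ for every $v\neq q$. For primes $v\nmid N_0$ this is immediate from \ref{F forms}, and $H^1(G_\infty,W)=0$. For $v\parallel N_0$, the trace of $\rho^h$ on $G_v$ is $\delta(1+\kappa)$ with $\delta^2=1$, so it lies in $\Z_l$. For $v^2\mid N_0$, its trace on $I_v$ lies in $\calO_0[\zeta^l]$ by Lemma \ref{lem inertia} below. So $c$ has constant trace on $G_v$, respectively $I_v$. The claim follows from Lemma \ref{lem trace} if $v\neq l$, and from the definition of $L_l$ if $v=l$.

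The reciprocity law now gives $\langle c,y\rangle_q=0$. Since $y$ spans $L_q^\perp$, we get $c\in L_q$, which means that $\rho^h$ is trivial modulo $\varpi^2$ on $I_q$. All eigenvalues of $I_q$ are then congruent to $1$ modulo $\varpi^2$. But by \ref{F forms} they are the values of $\chi^{\pm1}$, and one of these is $\zeta=1+\varpi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} under condition \textup{(A)}]
The representations $\rho^E$ and $\rho^f$ are isomorphic modulo $l$. Suppose that they are equal modulo $l^i$, where $1\leq i<r$. Both have determinant $\kappa$, so
\[ \rho^E\equiv(1+l^ic)\rho^f\pmod{l^{i+1}} \]
for a cocycle $c$ with values in $W\cap M_2(\F_l)$. Modulo $l^{i+1}$, the pair $(\rho^f,\rho^E)$ is a representation over the subring $\{(a,a+l^ib)\}$ of $(\Z/l^{i+1}\Z)^2$. The ring homomorphism $(a,a+l^ib)\mapsto\bar a+\epsilon\bar b$ turns it into $\rho_c$. Thus $\rho_c$ is a subquotient of a sum of copies of $\rho^E$ and $\rho^f$ modulo $l^{i+1}$, and $c$ has constant trace wherever their traces agree.

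Let $p\nmid N_0$. Since $i+1\leq r$, both representations modulo $l^{i+1}$ are unramified at $p$, or finite flat if $p=l$. So $c\in L_p$. Let $p\mid N_0$ with $p\neq l$. The traces agree on $I_p$, by \ref{F forms} and \ref{F curve} if $p\parallel N_0$ and by (A) otherwise, so $c\in L_p$ by Lemma \ref{lem trace}. Finally, if $l\mid N_0$, both traces on $G_l$ have the form $\delta(1+\kappa)$ with $\delta^2=1$. In both cases $\delta$ lifts the only unramified constituent of $\rb|_{G_l}$, so the traces agree and $c\in L_l$.

Hence $c\in\Sel=0$. So $c$ is the coboundary of a matrix $w$, which we may take in $M_2(\F_l)$. Conjugating $\rho^f$ by a lift of $1-l^iw$ makes it equal to $\rho^E$ modulo $l^{i+1}$. By induction the two are isomorphic modulo $l^r$. The traces of Frobenius given in \ref{F forms} and \ref{F curve} yield (i) and (ii).
\end{proof}

\section{Primes of additive reduction}\label{sec additive}

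We first supply the local lemma used in Proposition \ref{prop selmer}.

\begin{lemma}\label{lem inertia}
Let $p\neq l$ and $l^n\nmid p^2-1$. If $\rho:G_p\to\GL_2(\calO)$ lifts $\rb|_{G_p}$ and has determinant $\kappa$, then its trace on $I_p$ lies in $\calO_0[\zeta^l]$.
\end{lemma}

\begin{proof}
Write an element of $I_p$ as a product of commuting elements $\sigma$ and $\sigma'$, of pro-$l$ order and of order prime to $l$. The eigenvalues of $\rho(\sigma')$ are Teichm\"uller lifts of elements of $k$. The Sylow $l$-subgroups of $I_p$ are conjugate, and the tame character is injective on each, so $\sigma$ is conjugate to $\sigma^p$ in $G_p$. Hence the eigenvalues $\xi^{\pm1}$ of $\rho(\sigma)$ satisfy $\xi^{p^2-1}=1$. Their order is a power of $l$, so they are powers of $\zeta^l$.
\end{proof}

It remains to remove condition (A). Some care is needed, because at an additive prime the valuation of $\Delta$ does not control the ramification of $\rb$. For instance, reduction type IV at $p\geq5$ has $v_p(\Delta)=4$, and yet the conductor exponent drops from $2$ to $1$ modulo $3$.

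Let $p\neq l$ and let $\rho:G_p\to\GL_2(\Z_l)$ have determinant $\kappa$. By Grothendieck's monodromy theorem \cite[Appendix]{ST}, either $\rho(I_p)$ is finite, or $\rho\otimes\psi$ is unipotent on $I_p$ for some $\psi:I_p\to\{\pm1\}$. A finite subgroup of $\SL_2(\Z_l)$ injects into $\SL_2(\F_l)$, and it can have an element of order $l$ only if $l=3$. We call $p$ \emph{twisted} if $\rb\otimes\psi$ is unipotent (possibly trivial) on $I_p$ for a nontrivial $\psi:I_p\to\{\pm1\}$.

\begin{lemma}\label{lem untwisted}
If no prime is twisted, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Let $p^2\mid N$, and let $\rho$ be $\rho^E$ or $\rho^f$. The group $\rho(I_p)$ is not unipotent, as the conductor exponent is at least $2$. Since $p$ is not twisted, $\rho(I_p)$ is finite and not contained in $\{\pm1\}$. So $\rb(I_p)$ is not scalar.

For $\sigma\in I_p$, the matrices $\rho(\sigma)$ and $\rb(\sigma)$ have the same order. If it is prime to $l$, the eigenvalues of $\rho(\sigma)$ are the Teichm\"uller lifts of those of $\rb(\sigma)$. Otherwise it is $3$ or $6$, and the trace is $-1$ or $1$ respectively. In all cases $\rb(\sigma)$ determines the trace of $\rho(\sigma)$.
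\end{proof}

To remove twisted primes, and only for this, we use the classical theorems on lowering and raising the level modulo $l$.

\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*), start=5]
\item\label{F ribet}
Let $E/\Q$ be any elliptic curve with $l^2\nmid N$ and $\rb$ strongly irreducible, and suppose that some newform is congruent to $E$. Let $N(\rb)$ be the prime-to-$l$ Artin conductor of $\rb$, multiplied by $l$ if $\rb$ is not finite flat at $l$. Then $m_E(N(\rb))>0$; see \cite{Ribet90}, \cite{Diamond95}, \cite[Theorem 3.15]{DDT}. If $m_E(d)>0$, $p\nmid ld$ and $\trace\rb(\frob_p)=\pm(p+1)$, then $m_E(d'p)>0$ for some $d'\mid d$; see \cite[Theorem 1]{RibetRaise}.
\end{enumerate}

\begin{lemma}\label{lem levels}
Let $E$ be as in \ref{F ribet}. Let $P$ be the set of primes $p\parallel N$ with $l\mid v_p(\Delta)$, and let $N_1=N/\prod_{p\in P}p$. Then $m_E(N_1)>0$, and $m_E(N_1p)>0$ for each $p\neq l$ in $P$.
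\end{lemma}

\begin{proof}
By \ref{F forms}, $N(\rb)$ divides the level of every newform congruent to $E$. So \ref{F ribet} gives both assertions with $N(\rb)$ in place of $N_1$. By \ref{F curve}, these two numbers can differ only at additive primes. Let $p$ now be a prime where they differ. Reduction preserves Swan conductors, so $\rb(I_p)$ fixes a nonzero vector and is unipotent, while $\rho^E(I_p)$ is not. Hence $\rho^E(I_p)$ is finite of order $l=3$, and $p$ has exponent $1$ in $N(\rb)$ and $2$ in $N_1$. Treating such primes one at a time, it suffices to show for $p\nmid d$ that $m_E(dp^2)=0$ implies $m_E(dp)=0$.

Let $C$ be a Cartan subgroup of $\GL_2(\F_p)$, split if $p\equiv1\pmod3$ and nonsplit otherwise. It has a cubic character $\chi$ that is trivial on scalars. Let $g$ be a newform with trivial character, congruent to $E$, whose level has prime-to-$p$ part $d$. Let $V_g$ be the representation of $\GL_2(\F_p)$ on the vectors fixed by $1+pM_2(\Z_p)$ in the local component of $g$ at $p$. The dimensions compared in Lemma \ref{lem count} are the sums over such $g$ of the multiplicities of $1$ and of $\chi$ in $V_g|_C$.

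Each $\rho^g$ is ramified and tame at $p$, so $g$ has level $dp$ or $dp^2$. If $m_E(dp^2)=0$, every $g$ has level $dp$. Then $V_g$ is the Steinberg representation, on functions on $\mathbb{P}^1(\F_p)$ modulo constants. It contains $\chi$ once. It contains the trivial character twice if $C$ is split, and not at all otherwise. So Lemma \ref{lem count} forces $m_E(dp)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm main}]
We use induction on the number of twisted primes. If there are none, Lemma \ref{lem untwisted} and Section \ref{sec prime} give the result.

Let $p$ be twisted, with character $\psi$. Being half the trace of $\rb$, this character is invariant under conjugation by $G_p$. It therefore comes from a quadratic Dirichlet character $\psi$ of some conductor $p^a$. Let $E'$ be the twist of $E$ by $\psi$, with minimal discriminant $\Delta'$. It has one twisted prime fewer, and $E'[l]$ is strongly irreducible. Away from $p$, its conductor and the valuations of $\Delta'$ are those of $E$.

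Let $\rho$ be $\rho^{E'}$, or the representation of a newform congruent to $E'$. Then $\rho(I_p)$ is a pro-$l$ group, so $\rho$ is tame at $p$ and has conductor exponent at most $2$. The twist $\rho\otimes\psi$ has no inertia invariants and has Swan conductor $2(a-1)$, so its exponent is $2a$. Thus $N_0=Dp^{2a}$ with $p\nmid D$, the conductor of $E'$ is $Dp^eM$ with $e\leq2$, and twisting newforms by $\psi$ gives
\[ m_{E'}(D)+m_{E'}(Dp)+m_{E'}(Dp^2)=m_E(N_0)=1. \]
The one newform counted on the left is $f\otimes\psi$.

Apply Lemma \ref{lem levels} to $E'$. If $e=1$ and $l\mid v_p(\Delta')$, it makes the first two terms positive, which is impossible. In all other cases it gives $m_{E'}(Dp^e)=1$. So $E'$ and $f\otimes\psi$ satisfy the hypotheses of the theorem, with $Dp^e$ in place of $N_0$. By induction their representations are isomorphic modulo $l^r$. Twisting back gives the same for $E$ and $f$, and (i) and (ii) follow as before.
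\end{proof}

\begin{thebibliography}{99}

\bibitem{CP} M. Camporino and A. Pacetti, \emph{Congruences between modular forms modulo prime powers}, Rev. Mat. Iberoam. \textbf{34} (2018), 1609--1643.

\bibitem{Carayol} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $l$ attach\'ees aux formes modulaires}, Duke Math. J. \textbf{59} (1989), 785--801.

\bibitem{DY} S. R. Dahmen and S. Yazdani, \emph{Level lowering modulo prime powers and twisted Fermat equations}, Canad. J. Math. \textbf{64} (2012), 282--300. Numbering as in arXiv:1009.0284.

\bibitem{DDT} H. Darmon, F. Diamond, and R. Taylor, \emph{Fermat's Last Theorem}, Current developments in mathematics, 1995, International Press, pp. 1--154.

\bibitem{Diamond95} F. Diamond, \emph{The refined conjecture of Serre}, Elliptic curves, modular forms, \& Fermat's last theorem (Hong Kong, 1993), International Press, 1995, pp. 22--37.

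\bibitem{Diamond96} F. Diamond, \emph{On deformation rings and Hecke rings}, Ann. of Math. \textbf{144} (1996), 137--166.

\bibitem{DT} F. Diamond and R. Taylor, \emph{Lifting modular mod $l$ representations}, Duke Math. J. \textbf{74} (1994), 253--269.

\bibitem{DTx} L. Dieulefait and X. Taix\'es i Ventosa, \emph{Congruences between modular forms and lowering the level mod $\ell^n$}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 109--118.

\bibitem{Dummigan} N. Dummigan, \emph{Level-lowering for higher congruences of modular forms}, preprint, 2005.

\bibitem{Flach} M. Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. \textbf{109} (1992), 307--327.

\bibitem{KP} C. B. Khare and S. Patrikis, \emph{Effective bounds for adjoint Bloch--Kato Selmer groups of Hilbert modular forms}, arXiv:2611.33361 (2026).

\bibitem{Kisin} M. Kisin, \emph{Geometric deformations of modular Galois representations}, Invent. Math. \textbf{157} (2004), 275--328.

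\bibitem{Ramakrishna} R. Ramakrishna, \emph{On a variation of Mazur's deformation functor}, Compositio Math. \textbf{87} (1993), 269--286.

\bibitem{Ribet90} K. A. Ribet, \emph{On modular representations of $\Gal(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem{RibetRaise} K. A. Ribet, \emph{Raising the levels of modular representations}, S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Progr. Math. 81, Birkh\"auser, 1990, pp. 259--271.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem{TW} R. Taylor and A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

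\bibitem{Wiles} A. Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
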